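# The number of sensors needed to block every section

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a compact Riemannian $d$-manifold $M$ and a compact polyhedron $Y$ of dimension $k<d$, we consider $r$-balls in $M$ that move continuously with a parameter in $Y$. We determine, to leading order as $r\to0$, the least number of balls whose complement has no continuous section. The constant is the product of the covering constant of $\mathbb R^{d-k}$ and a min-max width. For closed $M$ this width is the mass of a stationary integral varifold, and we compute it for spheres and ellipsoids. For $Y=[0,1]$ it is the Almgren–Pitts width. This gives the sharp asymptotic number of mobile sensors needed to leave no evasion path, in every smooth compact domain of every dimension $d\ge 2$.

**Contents**

1. Introduction
2. Collapsing a single set
3. The width of a family without sections
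4. Application: Sweeping a domain with mobile sensors

## 1. Introduction

Let $M$ be a compact connected Riemannian $d$-manifold, possibly with smooth boundary. Let $Y\subset\mathbb R^n$ be a compact polyhedron of dimension $k$, where $1\le k<d$. A closed set $C\subset Y\times M$ is a family of obstacles $C_y\subset M$. We ask when the projection $f:(Y\times M)\setminus C\to Y$ has a section, that is, when
$$\Gamma f=\{\delta:Y\to M \text{ continuous}\mid \delta(y)\notin C_y\text{ for all }y\}$$
is nonempty. Call $C$ a **barrier** if $\Gamma f=\emptyset$.

Carlsson and Filippenko [CF] compute the components of the space of sections of a tame function over $[0,1]$ or $S^1$, and they propose extending the theory to higher-dimensional $Y$. Their criterion tests a given obstacle. We determine how large an obstacle must be before it can be a barrier, for every $k$ and with no tameness assumption.

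Put $m=d-k$. There are two natural measurements. The first is the **section width**
$$W_Y(M)=\inf_{C\text{ a barrier}}\ \sup_{y\in Y}\mathcal H^m(C_y),$$
where $\mathcal H^m$ is Hausdorff measure. The second is the **sensor number** $N_Y(M,r)$. This is the least $N$ for which there are continuous maps $\gamma_1,\dots,\gamma_N:Y\to M$ such that the sets $C_y=\bigcup_i\bar B(\gamma_i(y),r)$ form a barrier.

Let $\omega_m$ be the volume of the unit ball of $\mathbb R^m$. Let $\theta_m$ be the least density of a covering of $\mathbb R^m$ by equal balls, so that $(\theta_m+o(1))r^{-m}$ balls of radius $r$ are needed to cover the unit ball. The classical values are $\theta_1=1$ and $\theta_2=2\pi/\sqrt{27}$. The next theorem and its corollary are proved in §3.

**Theorem 1.1.**

(i) *We have $0<W_Y(M)<\infty$ and*
$$\lim_{r\to0}r^mN_Y(M,r)=\frac{\theta_m}{\omega_m}\,W_Y(M).$$

(ii) *If $M$ is closed, then $W_Y(M)$ is the mass of a stationary integral $m$-varifold in $M$.*

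**Corollary 1.2.** *For every $Y$ of dimension $k$, the unit sphere has $W_Y(S^d)=\mathcal H^m(S^m)$. A solid ellipsoid $M\subset\mathbb R^d$ with semiaxes $a_1\le\dots\le a_d$ has $W_Y(M)=\omega_ma_1\cdots a_m$.*

**Remark 1.3.** Thus a closed family in $S^d$ can be avoided continuously whenever $\sup_y\mathcal H^m(C_y)<\mathcal H^m(S^m)$, and the threshold is sharp.

The graph of a continuous map from $M$ to a $k$-simplex of $Y$ is a barrier, by Brouwer's fixed point theorem. For such barriers Corollary 1.2 is a Hausdorff measure form of the waist inequality of Almgren and Gromov [Alm1, Gr]; compare [AHK]. A general barrier need not carry a homological obstruction, even over $[0,1]$ (see [AC]). We therefore work with the sets themselves and not with cycles.

**Remark 1.4.** We leave the following questions open.

1. For $k\ge2$ and $Y$ a cube, is $W_Y(M)$ equal to Almgren's width for $m$-cycles?
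2. Does Theorem 1.1(ii) have a free boundary version for every $Y$?
3. What is the order of the error in Theorem 1.1(i)?

**The Evasion Path Problem:** When $Y=I=[0,1]$, the $\gamma_i$ form a mobile sensor network and a section is an evasion path. Then $N_I(M,r)$ is the least number of sensors that can catch every continuously moving intruder. Adams, Adams and Roberts [AAR] asked for this number in planar domains and gave an asymptotic upper bound; see §4.1.

Let $\operatorname{Per}$ denote perimeter in the interior of $M$. We use the one-parameter Almgren–Pitts width in the form
$$W_{AP}(M)=\inf_{\{\Omega_t\}}\ \sup_{t\in I}\operatorname{Per}(\Omega_t),$$
where the infimum is over $L^1$-continuous paths of measurable sets from $\emptyset$ to $M$.

**Theorem 1.5.** *We have $W_I(M)=W_{AP}(M)$. Consequently*
$$N_I(M,r)=\Big(\frac{\theta_{d-1}}{\omega_{d-1}}W_{AP}(M)+o(1)\Big)r^{1-d}.$$

For example, by Corollary 1.2, sweeping the unit ball of $\mathbb R^3$ takes $(2\pi/\sqrt{27}+o(1))r^{-2}$ sensors.

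## 2. Collapsing a single set

This section deforms one covered region, inside one ball, into an $m$-dimensional set whose area satisfies a sharp bound. The parameter $y$ enters in §3.

### 2.1. Covers and their cost

Enlarge $M$ to a closed Riemannian $d$-manifold $\hat M$ and use its distance. At small scales this agrees with the intrinsic distance of $M$ up to a factor $1+o(1)$, so the choice does not affect Theorem 1.1. A ball is *small* if normal coordinates at its center are 2-bi-Lipschitz on it. We write $B(X,t)$ for the open $t$-neighborhood of $X$, and $\lesssim$ for inequality up to a factor depending only on $d$.

Abbreviate $\omega=\omega_m$, $\theta=\theta_m$ and $\mathcal H=\mathcal H_0=\mathcal H^m$, and call $\mathcal H$ *area*. For $r>0$, let $\mathcal H_r(X)$ be the infimum of $\sum\omega(\operatorname{diam}A_i/2)^m$ over countable covers of $X$ by sets of diameter at most $r$. On an $m$-plane every $\mathcal H_r$ equals Lebesgue outer measure. A Lipschitz map increases $\mathcal H_r$ by at most a factor depending on $d$ and the Lipschitz constant.

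**Definition 2.1.** A **sheet** is the image of a compact subset of $\mathbb R^m$ under a Lipschitz map. A **collapse supported in** an open set $U$ is a Lipschitz map that is a uniform limit of homeomorphisms equal to the identity outside $U$.

Finite unions, closed subsets and Lipschitz images of sheets are sheets. We use three known facts.

- **(F1)** The Minkowski content of a sheet $\Sigma$ in Euclidean space equals $\mathcal H(\Sigma)$ [Fed, 3.2.39]. If $\mathcal H(\Sigma)>0$, the least number of $r$-balls centered on $\Sigma$ that cover $\Sigma$ is asymptotic to $\theta\mathcal H(\Sigma)/(\omega r^m)$ [ARVW].
- **(F2)** A purely $m$-unrectifiable Borel set in $\mathbb R^d$ of $\sigma$-finite area misses almost every affine $k$-plane (Besicovitch–Federer [Mat, Ch. 18]).
- **(F3)** Suppose each of finitely many events has probability at most $p$ and is mutually independent of all but $D$ of the others. If $3p(D+1)\le1$, then with positive probability none occurs (Lovász local lemma [AS]).

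**Definition 2.2.** An **$(r,\eta)$-cover** $\mathfrak c$ consists of a sheet $\Sigma$ and finitely many nonempty compact sets, its *members*. There are three types of member:

- a *plain* member $A$ has diameter at most $2r$ and costs $\omega(\operatorname{diam}A/2)^m$;
- a *buffer* lies in a closed $r$-ball and costs $\omega r^m$;
- a *sensor* lies in a closed $r$-ball and costs $\omega r^m/\theta$.

Each sensor must be at distance at least $\eta$ from $\Sigma$ and from all plain members.

The **loose part** $F$ is the union of the members. We put $|\mathfrak c|=\Sigma\cup F$ and say that $\mathfrak c$ *covers* every subset of $|\mathfrak c|$. The **cost measure** is $\mathcal H|_\Sigma$ plus the cost of each member placed at one of its points. Its total mass is $\operatorname{cost}(\mathfrak c)$.

The separation condition is needed because sensors mixed with much smaller sets could cover a disk for less than its area.

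Every finite measure on $\hat M$ is a sum $\mu=\mu_0+\mu_1+\mu_2$ of mutually singular measures of the following kinds:

- $\mu_0$ is the restriction of $\mu$ to the set where $\mu(B(x,s))/s^m\to0$ as $s\to0$;
- $\mu_1=\vartheta\,\mathcal H|_R$, with $R$ countably $m$-rectifiable and $0<\vartheta<\infty$;
- $\mu_2$ is carried by a purely $m$-unrectifiable set of $\sigma$-finite area.

Indeed, the set of positive upper density has $\sigma$-finite area. Split it into its rectifiable and purely unrectifiable parts, and assign to $\mu_2$ any mass carried by a set of zero area. At $\mu_1$-almost every $x$, the blow-ups of $\mu$ converge to $\vartheta(x)$ times area on an $m$-plane [Mat, Chs. 6, 15, 16]. Define
$$\mu^\flat=\mathcal H|_{R\cap\{\vartheta\ge1\}}\le\mu .$$

### 2.2. Local constructions

Our tools are the Federer–Fleming projection for sets, as in [DS], and flattening in a Vitali family of balls, as in [Alm2]. Related ways of removing an unrectifiable part appear in [FK, FFL].

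Let $\sigma\subset\mathbb R^l$ be a closed cube of side $s$ or a closed ball of radius $s$, and let $\frac12\sigma$ be its concentric half. For $0<h\le s$ put $T=\sigma\times\bar B^{d-l}(0,h)$. For an interior point $p$ of $\sigma$, let $f_p:\sigma\setminus p\to\partial\sigma$ be radial projection. Off the *axis* $T\cap\{u=p\}$ define
$$\psi_p(u,w)=\big((1-t)u+tf_p(u),\,w\big),\qquad t=1-|w|/h,$$
and extend $\psi_p$ by the identity outside $T$.

**Lemma 2.3.** *On any compact set missing the axis, $\psi_p$ agrees with a collapse supported in the interior of $T$. For $X\subset T$ and $0\le r\le s$, the function $p\mapsto\mathcal H_r(\psi_p(X\setminus\mathrm{axis}))$ has a measurable majorant whose average over $\frac12\sigma$ is at most $c(d,s/h)\mathcal H_r(X)$.*

*Proof.* Replace $f_p(u)$ by whichever of $f_p(u)$ and $p+L(u-p)$ is nearer to $p$. For large $L$ this does not change $\psi_p$ on the given compact set. The new map is Lipschitz, preserves $w$, and is nondecreasing along rays from $p$. Its proper convex combinations with the identity are therefore homeomorphisms.

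Let $A\subset T$ have diameter $a$ and contain $(u_0,w_0)$, and put $t_0=1-|w_0|/h$. For $(u,w)\in A$, the point $\psi_p(u,w)$ is within $ca$ of $((1-t_0)u_0+t_0f_p(u),w_0)$. The points $f_p(u)$ lie in a subset of $\partial\sigma$ of diameter $\lesssim as/|u_0-p|$. Hence $\psi_p(A\setminus\mathrm{axis})$ is covered by $c(s/|u_0-p|)^{l-1}$ sets of diameter at most $a$. This number has bounded average over $p$. Sum over a cover of $X$, and apply Fatou's lemma to a sequence of covers computing $\mathcal H_r(X)$. ∎

**Lemma 2.4.** *Let $K,S\subset\mathbb R^d$ be compact, with $S$ purely $m$-unrectifiable of $\sigma$-finite area, and let $s,\Lambda>0$. There are a grid of cubes of side $s$ and numbers $\zeta,r_0\in(0,s)$ with the following property. Let $\Omega$ be the interior of the union of the closed cubes meeting $K$. Let $r\le r_0$, let $E$ be compact with $\mathcal H_r(E)\le\Lambda$, and let $X_1,X_2\subset E$. Then there is a collapse $\phi$, supported in $\Omega$ and mapping each closed cube into itself, such that:*

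(a) *$\mathcal H_t(\phi(X\cap Q))\lesssim\mathcal H_t(X\cap Q)$ for every cube $Q$, every $X\in\{E,X_1,X_2\}$ and $t\in\{0,r\}$;*

(b) *$\phi(E)\cap\Omega$ lies in the union of the $(m-1)$-skeleton and those $m$-faces $\sigma$ for which*
$$\mathcal H\big(\sigma\cap\phi(E\setminus B(S,\zeta))\big)\ge s^m/2. \tag{2.1}$$

*Proof.* Choose independent uniform centers $p_\sigma\in\frac12\sigma$ in all faces of dimension greater than $m$. Successive radial projections from these centers define a continuous map $\pi_p$ from an open subset of $\mathbb R^d$ to the $m$-skeleton. The complement of its domain, and each of its fibers, lies in countably many affine $k$-planes. By (F2) and Fubini's theorem, we may move the grid rigidly so that, for almost every $p$, the map $\pi_p$ is defined on $S$ and $\mathcal H(\pi_pS)=0$.

Let $q$ be the number of faces of the cubes meeting $K\cup B(S,s)$. Let $G$ be the event that $\pi_p$ is undefined somewhere on $B(S,\zeta)$, or maps $B(S,\zeta)$ to a set of area greater than $s^m/2$. As $S$ is compact, $G$ has probability less than $4^{-q}$ for small $\zeta$.

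Now fix these centers one at a time, in order of decreasing dimension. Require that the conditional probability of $G$ grow by a factor of at most 4 at each step. By Markov's inequality this excludes at most a quarter of the choices.

If the open $l$-face $\sigma$ lies in $\Omega$, we also apply $\psi_{p_\sigma}$, with $h=s/2$, to the current image of $E$. Inside $\Omega$ that image lies in the $l$-skeleton, so only its part in $\sigma$ moves. For such a face we impose two further requirements.

- The quantities in (a) for the cubes containing $\sigma$ must grow by at most a dimensional factor. By Lemma 2.3 and Markov's inequality, this excludes at most a quarter of the choices.
- The center must miss the current image of $E$. Its $l$-dimensional measure in $\sigma$ is $\lesssim\Lambda r^{l-m}$, so this excludes at most a quarter when $r_0$ is small.

Thus all the choices can be made, and at the end $G$ does not occur.

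Finally, in each open $m$-face in $\Omega$ that the image does not fill, apply $\psi_p$ from a point $p$ outside the image. This preserves (a). If a point of $E$ ends in an open $m$-face in $\Omega$, its image is given by $\pi_p$. So $B(S,\zeta)$ accounts for at most half of any filled face, which proves (b). ∎

**Lemma 2.5.** *For $\lambda<1$ there is $c>0$ with the following property. If $D\subset\mathbb R^m$ is a ball, $r$ is sufficiently small, and $N\omega r^m/\theta\le\lambda\mathcal H(D)$, then any $N$ balls of radius $r$ leave uncovered a part of $D$ of area at least $c\mathcal H(D)$.*

*Proof.* Choose $0<t<1/2$ with $(1+t)^m\lambda<1$. Among the points of $D$ farther than $(1+t)r$ from all the centers, take a maximal $2tr$-separated set, of size $N'$. Then $N+N'$ balls of radius $(1+t)r$ cover $D$, so
$$N'\omega r^m/\theta\ge\big((1+t)^{-m}-\lambda-o(1)\big)\mathcal H(D).$$
The open $tr$-balls about the $N'$ points are disjoint and uncovered, and their area outside $D$ tends to zero. ∎

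**Proposition 2.6.** *Let $U_0\Subset U_1\Subset U_2$ be concentric small open balls. Let $\mathfrak c_j$ be $(r_j,\eta)$-covers, with $r_j\to0$, whose cost measures converge weakly to $\mu$. Given $\epsilon>0$, for all large $j$ there are a collapse $\phi_j$ supported in $U_2$ and an $(r_j,\eta)$-cover $\mathfrak d_j$ of $\phi_j(|\mathfrak c_j|\cap\bar U_2)$ such that:*

(i) *$|\mathfrak d_j|\subset\bar U_2$, and all members of $\mathfrak d_j$ are plain;*

(ii) *the loose part of $\mathfrak d_j$ misses $U_0$ and lies within $\epsilon$ of the loose part of $\mathfrak c_j$;*

(iii) *$\operatorname{cost}(\mathfrak d_j)\le\mu^\flat(U_1)+c(d)\mu(\bar U_2\setminus U_1)+\epsilon$.*

*Proof.* Let $\Sigma_j$ and $F_j$ be the sheet and the loose part of $\mathfrak c_j$. For a map $\phi$ and a set $X$, put
$$\|\phi;X\|=\mathcal H(\phi(\Sigma_j\cap X))+\mathcal H_{2r_j}(\phi(F_j\cap X)).$$
For closed $X$, weak convergence gives
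$$\limsup_j\|\mathrm{id};X\|\le\theta\mu(X). \tag{2.2}$$
Fix a small $\beta>0$ and set $e=\mu(\bar U_2\setminus U_1)+\beta(1+\mu(\hat M))$.

*Step 1: flat balls.* Let $x\in U_1$ be a $\mu_1$-typical point, and let $B=\bar B(x,\rho)\subset U_1$ with $\rho<\min(\beta,\eta/2)$. Use normal coordinates $(u,w)\in\mathbb R^m\times\mathbb R^k$, rescaled so that $B$ is the unit ball, in which $\{w=0\}$ is the tangent plane of $\mu$. Put $D=\{|u|\le1-3\beta\}\subset\mathbb R^m$ and
$$Z=D\times\{|w|\le\beta\},\quad T=D\times\{|w|\le2\beta\},\quad Z'=\{|u|<1-4\beta,\ |w|<\beta/2\}.$$
As $\rho\to0$,
$$\mu(B\setminus Z')\lesssim\beta\mu(B),\qquad \mu(\overline{T\setminus Z})=o(\mu(B)). \tag{2.3}$$
Let $\kappa$ preserve $u$ and the direction of $w$, and replace $|w|$ by
$$\min\{|w|,\,2(|w|-b(u))_+\},\qquad b(u)=\min\{\beta,(1-2\beta-|u|)_+\}.$$
This is a collapse supported in $B$ with Lipschitz constant $\lesssim1$. It sends $Z$ to $D$, and it preserves $T$ and its complement.

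Call $B$ *heavy* if $\vartheta(x)\ge1$. In this case $\mu^\flat$ has density one at $x$, so $\mathcal H(D)\le\mu^\flat(B)$ for small $\rho$.

Call $B$ *light* if $\vartheta(x)<1$. Fix $\lambda\in(\vartheta(x),1)$. For small $\rho$ and large $j$, the part of $\mathfrak c_j$ meeting $T\cap\{u\in\frac12D\}$ costs at most $\lambda\mathcal H(\frac12D)$. We claim that its projection to the $u$-plane misses a fraction of $\frac12D$ that is bounded below in terms of $\lambda$ and $m$.

If a sensor meets $B$, then neither $\Sigma_j$ nor a plain member meets $B$, and Lemma 2.5 applies. If no sensor meets $B$, the isodiametric inequality bounds the area of the projection by the cost. In both cases the coordinates introduce only a factor tending to 1 with $\rho$. This proves the claim.

By Lemma 2.3 we can now choose $p\in\frac12D$, depending on $j$, whose axis misses $\kappa(|\mathfrak c_j|)$ and for which
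$$\|\psi_p\kappa;T\setminus Z\|\le c(d,\beta,\lambda)\|\mathrm{id};T\setminus Z\|.$$
The map $\psi_p\kappa$ sends $|\mathfrak c_j|\cap Z$ into the null set $\partial D$, and it equals $\kappa$ outside $T$. If $\rho$ is small enough, (2.2) and (2.3) give
$$\limsup_j\|\psi_p\kappa;B\|\lesssim\beta\mu(B). \tag{2.4}$$

By the Vitali covering theorem, finitely many disjoint balls of these two kinds carry all but $\beta$ of $\mu_1(U_1)$. Let $\phi^1$ be the collapse given by $\psi_p\kappa$ in each light ball. Let $\phi^3$ be the collapse given by $\kappa$ in each heavy ball.

*Step 2: projection to a grid.* In the part of $U_1$ outside these balls, choose compact sets $S_0,S_2$ carrying all but $\beta$ of $\mu_0,\mu_2$ respectively. We may assume that $\mu(B(x,s))/s^m\to0$ uniformly on $S_0$, and that $S_2$ is purely unrectifiable of $\sigma$-finite area.

Work in the normal coordinates of $U_2$. Apply Lemma 2.4 with $S=S_2$, with $K\subset U_2$ a compact neighborhood of $\bar U_1$, and with $s$ small compared to all previous choices. Put
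$$O=B(S_0\cup S_2,\zeta)\cup\bigcup_{\text{heavy}}Z',\qquad A=\bar U_2\setminus O.$$
Then $O$ lies in $U_1$ and misses the light balls. For large $j$ take
$$r=2r_j,\quad E=\phi^1(|\mathfrak c_j|\cap\bar U_2),\quad X_1=\phi^1(\Sigma_j\cap A),\quad X_2=\phi^1(F_j\cap A),$$
and call the resulting collapse $\phi^2$. By (2.2)–(2.4), $\|\phi^1;A\|\lesssim e$. A set of diameter at most $2r_j$ meets boundedly many cubes, so summing Lemma 2.4(a) gives
$$\|\phi^2\phi^1;A\|\lesssim e. \tag{2.5}$$

Consider an $m$-face $\sigma$ satisfying (2.1), and let $\sigma^+$ be the union of the cubes containing it. By (a) and (2.2), $s^m\lesssim\mu(\sigma^+)$ when $j$ is large. Hence $\sigma^+$ misses $B(S_0,\zeta)$, provided $s$ was chosen small enough.

If $\sigma^+$ meets the set $Z'$ of a heavy ball, then $\sigma\subset Z$. Otherwise at least half of $\sigma$ lies in $\phi^2\phi^1(|\mathfrak c_j|\cap A)$. By (2.5), the faces of this last kind have total area $\lesssim e$.

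*Step 3: the new cover.* Set $\phi_j=\phi^3\phi^2\phi^1$. Since $\phi^2\phi^1(\bar U_1)\subset K\subset\Omega$, the set $P=\phi_j(|\mathfrak c_j|\cap\bar U_1)$ is a sheet, and
$$\mathcal H(P)\le\sum_{\text{heavy}}\mathcal H(D)+c(d)e\le\mu^\flat(U_1)+c(d)e.$$
Write $H=\bar U_2\setminus U_1\subset A$. Let the sheet of $\mathfrak d_j$ be $P\cup\phi_j(\Sigma_j\cap H)$. By (2.5), the second piece has area $\lesssim e$, and the compact set $\phi_j(F_j\cap H)$ is a finite union of plain members of total cost $\lesssim e$. Take these as the members of $\mathfrak d_j$. The map $\phi_j$ moves points by $\lesssim\beta$, so (i)–(iii) hold for small $\beta$. ∎

## 3. The width of a family without sections

For $E\subset Y\times\hat M$ and $A\subset Y$, write $E_A=\bigcup_{y\in A}E_y$. A closed set in $Y\times\hat M$ **blocks** $M'\subset\hat M$ if it meets the graph of every continuous map $Y\to M'$. Let $M_t$ be the set of points at distance at least $t$ from $\hat M\setminus M$. If $M$ is closed, then $M_t=M$.

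### 3.1. Splicing collapses over the base

The collapses of §2 do not depend continuously on the set being collapsed. We switch from one choice to another in only boundedly many small balls at a time, and we make no estimate inside those balls. Localizing the changes of a family in this way is a principle used for cycles by Guth and Liokumovich [GL]; see also [Wu].

**Definition 3.1.** A **deformation** is a map $\Phi:Y\times\hat M\to\hat M$ that is a uniform limit of continuous families of homeomorphisms of $\hat M$. We write $\Phi(C)$ for the closed set with fibers $\Phi_y(C_y)$.

Fiberwise composites of deformations are deformations. If $\phi$ is a collapse supported in a small ball, put $\phi^\tau(x)=\tau\phi(x/\tau)$ in normal coordinates, with $\phi^0=\mathrm{id}$. By Alexander's trick, $y\mapsto\phi^{\tau(y)}$ is a deformation for any continuous $\tau:Y\to[0,1]$.

**Lemma 3.2.** *If $C$ blocks $M'$, the deformation $\Phi$ moves points by less than $t$, and $B(M'',t)\subset M'$, then $\Phi(C)$ blocks $M''$.*

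*Proof.* Suppose $\delta:Y\to M''$ avoids $\Phi(C)$. By compactness it avoids $h(C)$ for a nearby family of homeomorphisms $h$. Then $y\mapsto h_y^{-1}\delta(y)$ takes values in $M'$ and avoids $C$. ∎

**Lemma 3.3.** *Given $L$ and $h$, there are $L$ grids in $\mathbb R^n$ with cubes of diameter at most $h$, and continuous functions $\tau_i:\mathbb R^n\to[0,1]$, with two properties. Each $\tau_i$ vanishes on the walls of the $i$-th grid. Each point lies in the closure of $\{\tau_i<1\}$ for at most $n$ indices $i$.*

*Proof.* Translate a grid of small side $b$ by $(ib/L)(1,\dots,1)$. Let $\tau_i$ be the minimum of 1 and $3L/b$ times the distance to the walls of the $i$-th translate. Each coordinate of a point accounts for at most one index. ∎

**Definition 3.4.** A closed set $E\subset Y\times\hat M$ is **$(r,\eta,a)$-covered** if every $y$ has a neighborhood $O$ such that $E_O$ has an $(r,\eta)$-cover of cost at most $a$. It is **sheeted, of area at most $a$,** if these covers can be chosen with no members. A number $a$ is **admissible** if there are $(r,1,a)$-covered barriers for arbitrarily small $r$.

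If $E$ is sheeted of area at most $a$, then $E_Y$ is a sheet. Moreover $\mathcal H(E_A)\le a$ for all $A\subset Y$ of sufficiently small diameter.

**Proposition 3.5.** *There is $N_0=N_0(d,n)$ with the following property. If $a$ is admissible and $\epsilon>0$, then $M_\epsilon$ is blocked by a finite union*
$$E\cup\bigcup_i\big(Y_i\times\bar B(x_i,\epsilon)\big).$$
*Here $E\subset Y\times M$ is sheeted of area at most $a+\epsilon$, the $x_i$ lie in $M$, and the $Y_i\subset Y$ are closed. Each $y$ lies in at most $N_0$ of the $Y_i$.*

*Proof.* Take a maximal $\rho$-separated set of *centers* in $\hat M$, with $\rho$ small. Color the centers with $N_1=N_1(d)$ colors so that centers of one color are more than $10\rho$ apart. Let $L$ be the number of centers, and fix $\epsilon'\ll\min(\rho/N_1,\epsilon/L)$.

Start with an $(r,1,a)$-covered barrier $E^0$, with $r$ to be chosen. We perform one round for each color. After round $i$ we have an $(r,\eta_i,a_i)$-covered set $E^i$, with $a_i\le a+\epsilon$. The loose parts of its covers miss $B(x,2\rho-i\rho/N_1)$ for every center $x$ of color at most $i$. The $\eta_i$ will not depend on $r$, so $r$ can be chosen small enough for all rounds.

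*Choice of collapses in round $i$.* For small $h$, take a maximal $h$-separated set of points $v\in Y$. Choose covers $\mathfrak c_v$ of $E^{i-1}_{B(v,3h)}$ as provided by the induction, with cost measures $\mu_v$. Lemma 3.3 assigns to each center $x$ of color $i$ a grid and a function $\tau_x$. For a cube $q$ of this grid that meets $Y$, call $v$ *relevant* if $q\cap Y\subset B(v,3h)$. The number of relevant $v$ is positive and is bounded in terms of $n$.

Fix in advance many quadruples $U_0\Subset U_1\Subset U_2\Subset U_3$ of balls about $x$, with radii in $(2\rho,3\rho)$ and with disjoint shells $U_3\setminus\bar U_0$. Their number depends only on $n,a,\epsilon,\epsilon'$. By the pigeonhole principle, one quadruple satisfies
$$\mu_v(U_3\setminus\bar U_0)\le\epsilon'\quad\text{for all relevant }v. \tag{3.1}$$

Take the relevant $v$ for which $\mu_v(U_1)$ is least. For its cover there are a collapse $\phi_{x,q}$ and a cover $\mathfrak d_{x,q}$ satisfying Proposition 2.6(i) and (ii), with $\epsilon'$ in place of $\epsilon$, and
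$$\operatorname{cost}(\mathfrak d_{x,q})\le\min_{v\text{ relevant}}\mu_v(U_1)+(c(d)+2)\epsilon'. \tag{3.2}$$
This holds once $r$ is below a threshold that does not depend on the cover. Otherwise, take counterexamples with $r_j\to0$ whose cost measures $\mu_j$ converge to some $\mu$. Then $\mu(\bar U_2\setminus U_1)\le\epsilon'$ and $\mu^\flat(U_1)\le\liminf\mu_j(U_1)$, so Proposition 2.6 gives a contradiction.

*The deformation.* Let $\Phi^i_y$ act in $B(x,3\rho)$ by $\phi_{x,q}^{\tau_x(y)}$, where $q$ is a cube of the grid of $x$ containing $y$. This is well defined and continuous because $\tau_x$ vanishes on the walls. Define the closed set $E^i$ by
$$E^i_y=\Phi^i_y\Big(E^{i-1}_y\setminus\bigcup_{\tau_x(y)<1}B(x,3\rho)\Big).$$

*Covers of $E^i$.* Let $\eta_i\le\eta_{i-1}$ be less than half of every gap between the radii fixed above. Given $y$, choose $v$ within $h$ of $y$. Then $v$ is relevant to every cube containing $y$. Modify $\mathfrak c_v$ at each center $x$ of color $i$ as follows.

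- If $\tau_x(y)<1$, remove $B(x,3\rho)$ from the sheet and from all members.
- If $\tau_x(y)=1$, then $y$ is interior to a cube $q$. Using the quadruple chosen for $(x,q)$, remove $U_2$ from the sheet and from all members. Relabel as buffers the remaining sensors within $\eta_i$ of $U_2$. Then add $\mathfrak d_{x,q}$.

Discard empty members. The result is an $(r,\eta_i)$-cover of $E^i_O$ for some neighborhood $O$ of $y$.

In the second case the removal saves at least $\mu_v(U_1)$. By (3.1), the relabeling costs at most $\theta\epsilon'$. By (3.2), each center therefore raises the total cost by $\lesssim\epsilon'$. The assertion about loose parts follows from Proposition 2.6(ii). This completes the round.

The balls $B(x,\rho)$ cover $\hat M$, so $E^{N_1}$ is sheeted. Let $Y_x$ be the closure in $Y$ of $\{\tau_x<1\}$. Each $y$ lies in at most $N_0=nN_1$ of these sets. Each $\Phi^i$ moves points by at most $6\rho$. Hence, for small $\rho$,
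$$\Phi^{N_1}\cdots\Phi^1(E^0)\subset E^{N_1}\cup\bigcup_x\big(Y_x\times\bar B(x,\epsilon)\big),$$
and the left side blocks $M_\epsilon$ by Lemma 3.2. Intersect $E^{N_1}$ with $Y\times M$ and discard the balls that miss $M_\epsilon$. ∎

### 3.2. Counting sensors

We first remove the exceptional balls.

**Lemma 3.6.** *If $a$ is admissible and $\epsilon>0$, there is a barrier with fibers $g_y(E_y)$. Here $E\subset Y\times M$ is sheeted of area at most $a+\epsilon$, and $g_y:M\to M$ is a continuous family of $(1+\epsilon)$-Lipschitz maps that move points by at most $\epsilon$.*

*Proof.* Apply Proposition 3.5 with a much smaller $\alpha$ in place of $\epsilon$. For $0\le R\le2\alpha$, let $\kappa_{x,R}$ be the radial map about $x$ that replaces a distance $t\le\sqrt\alpha$ by $(t-R)_+\sqrt\alpha/(\sqrt\alpha-R)$. It crushes $\bar B(x,R)$ to a point and is $(1+o(1))$-Lipschitz as $\alpha\to0$.

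Choose continuous $\chi_i:Y\to[0,1]$ equal to 1 on $Y_i$, with at most $N_0$ of them nonzero at any point. Starting from the identity, set
$$g^i_y=\kappa_{g^{i-1}_y(x_i),\,2\alpha\chi_i(y)}\circ g_y^{i-1}.$$
At each $y$, at most $N_0$ factors are nontrivial. The final deformation is thus $(1+o(1))$-Lipschitz, moves points by $o(1)$, and crushes $\bar B(x_i,\alpha)$ whenever $y\in Y_i$.

Add the points $x_i$ to every fiber of $E$. By Lemma 3.2, the image of $E$ blocks $M_t$ for some $t=o(1)$. A reparametrization of the collar of $\partial M$ gives a $(1+o(1))$-Lipschitz map $B(M,t)\to M$ that moves points by $o(1)$ and takes $M_t$ homeomorphically onto $M$. Compose with this map. ∎

**Lemma 3.7.** *Let $K_1,\dots,K_q$ be compact subsets of a sheet $\Sigma\subset\hat M$, and let $\epsilon>0$. For small $r$ there is a finite set $X\subset\Sigma$ whose closed $r$-balls cover $\Sigma$, such that for each $i$ at most $(\mathcal H(K_i)+\epsilon)\theta/(\omega r^m)$ of these balls meet $K_i$.*

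*Proof.* Embed $\hat M$ isometrically in a Euclidean space. Choose finitely many disjoint compact pieces of $\Sigma$ of positive area, each contained in or disjoint from each $K_i$, whose union $P$ has $\mathcal H(\Sigma\setminus P)\le\beta^{m+1}$. Cover each piece optimally by balls of radius $(1-\beta)r$, using (F1).

Add to the centers a maximal $\beta r$-separated subset of $\Sigma\setminus B(P,\beta r)$. The Euclidean $\beta r/3$-balls about the added points are disjoint. They lie in the difference of the $\beta r/3$-neighborhoods of $\Sigma$ and $P$. By the Minkowski content formula in (F1), there are $O(\beta r^{-m})$ added points. Take $\beta$ small. ∎

**Proposition 3.8.** *If $a$ is admissible, then $W_Y(M)\le a$ and $\limsup_{r\to0}\omega r^mN_Y(M,r)/\theta\le a$.*

*Proof.* The first claim follows from Lemma 3.6. For the second, take $E$ and $g$ from that lemma. Cover $Y$ by finitely many closed sets $A$ with $\mathcal H(E_A)\le a+\epsilon$. Apply Lemma 3.7 to the subsets $E_A$ of $E_Y$, obtaining points $z_1,z_2,\dots$.

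Each $y$ belongs to at most $N=(a+2\epsilon)\theta/(\omega r^m)$ of the closed sets $\{y\mid E_y\cap\bar B(z_i,r)\ne\emptyset\}$. Choose continuous $\chi_i:Y\to[0,1]$ equal to 1 on these sets, with $\sum_i\chi_i\le N$.

For small $\epsilon$ the map $y\mapsto g_y(z_i)$ has small image. Since $M$ is connected, there is a homotopy $H_i:Y\times[0,1]\to M$ from a common constant map $*$ to this map.

Lay intervals $J_i(y)$ of lengths $(1+2\epsilon)\chi_i(y)$ end to end, starting at 0. For each integer $1\le l\le(1+2\epsilon)N$ define
$$\gamma_l(y)=H_i\big(y,\min\{1,\operatorname{dist}(l,\partial J_i(y))/\epsilon\}\big)\quad\text{if }l\in J_i(y).$$
Put $\gamma_l(y)=*$ if $l$ lies in no interval. These maps are continuous.

If $\chi_i(y)=1$, then $J_i(y)$ contains an integer at distance at least $\epsilon$ from its ends. So some $\gamma_l(y)$ equals $g_y(z_i)$. The closed $(1+\epsilon)r$-balls about the $\gamma_l(y)$ therefore contain $g_y(E_y)$, and
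$$N_Y(M,(1+\epsilon)r)\le(1+2\epsilon)N$$
for all small $r$. Let $\epsilon\to0$. ∎

*Proof of Theorem 1.1(i).* Define the monotone limit
$$W^*=\lim_{r\to0}\ \inf_{C\text{ a barrier}}\ \sup_y\mathcal H_r(C_y)\le W_Y(M).$$
Triangulate $M$ and take a generic simplexwise affine map to a $k$-simplex of $Y$. Its graph is a barrier with fibers of bounded area, so $W_Y(M)<\infty$.

Every $a>W^*$ is admissible. Indeed, a compact fiber with $\mathcal H_r(C_y)<a$ has a finite open cover of cost less than $a$ by sets of diameter at most $2r$. The same sets cover nearby fibers, and we take their closures as plain members.

Every $a>\liminf\omega r^mN_Y(M,r)/\theta$ is also admissible. To see this, enlarge the sensing balls slightly and declare them to be sensors. Proposition 3.8 now gives
$$W^*=W_Y(M)=\lim_{r\to0}\omega r^mN_Y(M,r)/\theta. \tag{3.3}$$

It remains to prove positivity. Suppose $C$ is closed and $\mathcal H(C_y)<\epsilon_0$ for all $y$. Edgewise subdivision gives arbitrarily fine triangulations of $Y$ with uniformly bounded vertex degrees. Take one such that $\mathcal H_1(C_\Delta)<\epsilon_0$ for every simplex $\Delta$. Send the vertices to independent uniform points of a fixed coordinate ball in $M$, and extend affinely to a map $\delta$.

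For each $y$, the distribution of $\delta(y)$ has uniformly bounded density, since some barycentric coordinate is at least $1/(k+1)$. A standard simplex of dimension at most $k$ has a $t$-net with $O(t^{-k})$ points. Thus $\delta(\Delta)$ meets a given set of diameter $t\le1$ with probability $O(t^{d-k})$. Hence it meets $C_\Delta$ with probability $O(\epsilon_0)$. For small $\epsilon_0$, independent of $C$, (F3) yields a $\delta$ that avoids $C$. So $W_Y(M)\ge\epsilon_0$. ∎

### 3.3. Stationary varifolds

Let $M$ be closed and put $W=W_Y(M)$. We follow Pitts's scheme of tightening, almost minimizing varifolds and replacements [P, CD], with collapses in place of modifications of cycles. Write $\mathbf v(\Sigma)$ for the multiplicity one varifold of a sheet, and $\|V\|$ for the weight measure of a varifold $V$.

We use the monotonicity formula and two theorems of Allard [All]. A stationary varifold with positive density almost everywhere is rectifiable. A limit of integral varifolds with locally bounded masses and first variations is integral.

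We also use the standard tightening map [P, 4.3], [CD, §4]. To each varifold $V$ of mass at most $W+1$ it assigns a diffeomorphism $\Psi_V$ of $M$, continuously in the $C^1$ topology. If $V$ is stationary, then $\Psi_V=\mathrm{id}$. Otherwise $\Psi_V$ strictly decreases the mass of $V$.

**Definition 3.9.** A **$\nu$-chain in $U$** is a finite sequence of sheets $\Sigma^0,\Sigma^1,\dots$ with $\mathcal H(\Sigma^l)\le\mathcal H(\Sigma^0)+\nu$. Each sheet must be the image of the previous one under a collapse supported in a small ball in $U$ of radius at most $\nu$.

A varifold $V$ is **reducible in $U$** if there is $\epsilon>0$ such that every sheet with varifold sufficiently near $V$ admits, for every $\nu>0$, a $\nu$-chain in $U$ that lowers its area by at least $\epsilon$. Otherwise $V$ is **almost minimizing in $U$**.

**Proposition 3.10.** *There is a stationary varifold of mass $W$ that is almost minimizing in a neighborhood of every point outside a finite set.*

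*Proof.* Suppose not. Fix $L$ large in terms of $n$ and $N_0$. Every stationary $V$ of mass $W$ is then reducible in each ball of a list of $L$ balls of some common radius $\rho_V$, with centers more than $10\rho_V$ apart.

These varifolds form a compact set. So there are finitely many such lists, a neighborhood $\mathcal N$ of this set, and $\epsilon>0$ with the following property. Any sheet with varifold in $\mathcal N$ can be lowered by $\epsilon$, through a $\nu$-chain for any $\nu$, in each ball of one of the lists.

By compactness we may decrease $\epsilon$ so that
$$\|V\|(M)\le W+\epsilon\ \text{ and }\ \|\Psi_{V\#}V\|(M)\ge W-\epsilon\quad\Longrightarrow\quad\Psi_{V\#}V\in\mathcal N. \tag{3.4}$$

Let $\nu\ll\epsilon$. Proposition 3.5 gives a barrier $C=E\cup\bigcup_i(Y_i\times\bar B(x_i,\nu))$ with $E$ sheeted of area at most $W+\nu$. We first enlarge $E$ to a continuous family of sheets.

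Cover $Y$ by finitely many very small closed sets $A_l$. Choose continuous $\chi_l:Y\to[0,1]$ equal to 1 near $A_l$ and with very small support. Choose a continuous $u:M\to(0,1)$ whose level sets have zero area in $E_Y$. (A generic linear function on an embedding of $M$, rescaled, has this property.) Put
$$\Sigma_y=\bigcup_l\big(E_{A_l}\cap\{u\le\chi_l(y)\}\big).$$
Then $\mathcal H(\Sigma_y)\le W+\nu$, and $y\mapsto\Sigma_y$ is continuous with respect to the area of symmetric differences. Also $E_{y'}\subset\Sigma_y$ whenever $|y-y'|$ is small enough. Write $\Psi_y=\Psi_{\mathbf v(\Sigma_y)}$ and $T_y=\Psi_y(\Sigma_y)$.

Take a maximal $h$-separated set of points $v\in Y$, with $h$ much smaller than everything chosen so far. Call $v$ *high* if $\mathcal H(T_v)\ge W-\epsilon$. By (3.4), each high $v$ has a list of $L$ balls. Discard those that meet a set $\Psi_v(\bar B(x_i,\nu))$ for which $Y_i$ meets $\bar B(v,2h)$. The $\Psi_v$ are uniformly Lipschitz, so for small $\nu$ and $h$ we discard at most $N_0$ balls.

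Choose $U_v$ from the remaining balls, uniformly and independently. Given two lists, a doubled ball of the smaller radius meets at most one doubled ball of the other list. So the doubles of $U_v$ and $U_w$ meet with probability at most $1/(L-N_0)$. By (F3), we can arrange that they are disjoint whenever $0<|v-w|\le4h$.

For each high $v$, take a $\nu$-chain in $U_v$ that lowers the area of $T_v$ by $\epsilon$. Performing its collapses in turn by Alexander's trick gives a path $\phi_{v,t}$, $0\le t\le1$, starting at the identity. Each $\phi_{v,t}(T_v)$ lies in the union of a sheet of the chain and one closed $\nu$-ball.

Let $t_v:Y\to[0,1]$ be continuous, equal to 1 on $\bar B(v,h)$, and zero outside $B(v,2h)$. Put $\Theta_{y,v}=\Psi_y\Psi_v^{-1}$. For $|y-v|\le2h$, these maps tend to the identity in $C^1$, uniformly as $h\to0$. Apply to $\Psi_y(C_y)$ all the maps
$$\Theta_{y,v}\,\phi_{v,t_v(y)}\,\Theta_{y,v}^{-1}.$$
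At each $y$ boundedly many of them are nontrivial. Their supports are disjoint from each other and from the exceptional sets $\Psi_y(\bar B(x_i,\nu))$ with $y\in Y_i$. By Lemma 3.2 the result is a barrier.

We estimate its fibers, using $\Psi_y(E_y)\subset\Theta_{y,v}(T_v)$ inside each support and $\Psi_y(E_y)\subset T_y$ elsewhere. Compared with $\mathcal H(T_y)$, each nontrivial map adds at most $\nu+o(1)$ to the area and contributes one small ball. A map with $t_v(y)=1$ subtracts at least $\epsilon-o(1)$. Here $o(1)$ refers to $h\to0$.

Some $v$ lies within $h$ of $y$. Either this $v$ is high, and then $t_v(y)=1$, or else $\mathcal H(T_y)\le W-\epsilon+o(1)$. In both cases the new fiber lies in the union of a sheet of area at most $W-\epsilon+c\nu$ and at most $c$ balls of radius $c\nu$. The constant $c$ does not depend on $\nu$. Letting $\nu\to0$ gives $W^*\le W-\epsilon$, contrary to (3.3). ∎

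**Lemma 3.11.** *Let $V$ be stationary in $M$ and almost minimizing in $U$, and let $U'\Subset U$ be open. There is a stationary varifold $V'$ of the same mass that agrees with $V$ outside $\overline{U'}$ and is integral in $U'$.*

*Proof.* Choose sheets $\Sigma_i$ with $\mathbf v(\Sigma_i)\to V$, and numbers $\nu_i>0$, such that no $\nu_i$-chain in $U$ lowers the area of $\Sigma_i$ by $1/i$. Among the ends of $\nu_i$-chains in $U'$ starting at $\Sigma_i$, take an area minimizing sequence $\Sigma_{i,j}$ with areas at most $\mathcal H(\Sigma_i)$. Let $V_i$ be a varifold limit of this sequence, and put $\mu=\|V_i\|$.

Any area decreasing collapse supported in a sufficiently small ball in $U'$ extends these chains. Applying this to diffeomorphisms shows that $V_i$ is stationary in $U'$.

Next apply Proposition 2.6 to the $\Sigma_{i,j}$, viewed as covers with no members, in such a ball $U_2$ with $\mu(\partial U_2)=0$. By (ii), the resulting covers have no members either. Letting $U_1$ exhaust $U_2$, minimality gives $\mu(U_2)\le\mu^\flat(U_2)$. Thus $\mu=\mu^\flat$ in $U'$. So $V_i$ has density one almost everywhere in $U'$, and it is integral there by Allard's rectifiability theorem.

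Let $V'$ be a subsequential limit of the $V_i$. It has the mass of $V$, agrees with $V$ outside $\overline{U'}$, and is integral in $U'$.

Suppose $V'$ is not stationary in $U$. Then there is a flow, compactly supported in $U$, that over a fixed time decreases the mass of every varifold near $V'$ monotonically and by a fixed amount. Divide this time into short steps. Using a partition of unity, factor each step into diffeomorphisms supported in $\nu_i$-balls in $U$, with all partial products $C^1$-close to the identity. For large $i$ and then large $j$, this continues the chain ending at $\Sigma_{i,j}$ to a $\nu_i$-chain that lowers the area of $\Sigma_i$ by more than $1/i$. This is a contradiction.

So $V'$ is stationary in $U$ and in $M\setminus\overline{U'}$, and hence in $M$. ∎

*Proof of Theorem 1.1(ii).* Take $V$ from Proposition 3.10. By monotonicity $\|V\|$ has no atoms. It therefore suffices to show that $V$ is integral in each open set $U$ where it is almost minimizing.

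Let $x\in U\cap\operatorname{spt}\|V\|$. Apply Lemma 3.11 to the annulus $B(x,3t)\setminus\bar B(x,t)$, with $t$ small. The support of $V'$ meets $\partial B(x,2t)$. Otherwise its restriction to $B(x,2t)$ would be a nonzero stationary varifold compactly supported in a small ball, and testing with the radial vector field rules this out.

Monotonicity at a point of the support on that sphere gives
$$\|V\|(\bar B(x,3t))=\|V'\|(\bar B(x,3t))\ge ct^m.$$
Hence $V$ has positive density on its support in $U$, and it is rectifiable there.

At $\|V\|$-almost every $x\in U$, the blow-ups of $V$ converge to $\vartheta\,\mathbf v(P)$ for an $m$-plane $P$ and some $\vartheta>0$. Apply Lemma 3.11 in $B(x,t)$, rescale by $1/t$, and pass to a limit. We get a stationary varifold $V''$ in $\mathbb R^d$ that is integral in the open unit ball and equals $\vartheta\,\mathbf v(P)$ outside the closed unit ball.

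Test $V''$ with the orthogonal projection onto $P^\perp$, cut off outside the ball of radius 2. The divergence of this field along an $m$-plane is nonnegative on the support of $V''$, and inside that ball it vanishes only for planes parallel to $P$. So almost all planes of $V''$ are parallel to $P$. Stationarity then makes $\|V''\|$ invariant under translations along $P$. Hence $V''=\vartheta\,\mathbf v(P)$ everywhere, and $\vartheta$ is an integer. ∎

*Proof of Corollary 1.2.* The graphs of coordinate projections to $\mathbb R^k$, rescaled into a simplex of $Y$, give the upper bounds.

The cone over a nonzero stationary integral $m$-varifold in $S^d$ is stationary, and its density at the vertex is at least one. So the varifold has mass at least $\mathcal H^m(S^m)$. Theorem 1.1 now settles the case of the sphere.

For the unit ball $B^d$ we use the Archimedes projection $\pi:S^{d+1}\to B^d$, following [AK]. The fiberwise preimage of a barrier is a barrier. By Lemma 3.6 it suffices to treat barriers whose fibers $\Sigma$ are sheets.

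Parametrize $\pi^{-1}\Sigma$ by $(x,t)\mapsto(x,\sqrt{1-|x|^2}\,e^{it})$. For $|x|<1$ the Jacobian is $\sqrt{1-|x^\perp|^2}\le1$, where $x^\perp$ is the component of $x$ normal to $\Sigma$. The part over $|x|=1$ is $\mathcal H^{m+1}$-null. Therefore
$$2\pi W_Y(B^d)\ge W_Y(S^{d+1})=\mathcal H^{m+1}(S^{m+1})=2\pi\omega_m.$$
Finally, the diagonal linear map from the ellipsoid to $B^d$ multiplies the area of a sheet by at most $1/(a_1\cdots a_m)$. ∎

## 4. Application: Sweeping a domain with mobile sensors

In this section $Y=I$ and $m=d-1$.

### 4.1. Prior work

De Silva and Ghrist [dSG] gave a homological condition that excludes evasion paths in a given network. Adams and Carlsson [AC] recast it using zigzag persistence. They also showed that a network can fail the condition and still have no evasion path. Necessary and sufficient criteria, under various hypotheses, appear in [AC, GK, CF, CFM]. These results do not determine how many sensors a successful network needs.

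Adams, Adams and Roberts [AAR] study sweeps of a Jordan domain by a single moving arc. Placing sensors along the arc bounds $N_I$ from above in the plane. Theorem 1.5 gives matching upper and lower bounds in all dimensions. It allows the covered region to be disconnected and cleared ground to be lost again.

Two results from other areas are close in spirit. Bobrowski and Škraba [BSk] show that the number of points needed to create a highly persistent Čech cycle mod 2 is governed by optimal coverings of a sphere. Theirs is a static, homological problem in which the same constant $\theta_m$ appears. Dey [D] identifies the limit of the Allen–Cahn min-max values with the Almgren–Pitts widths.

### 4.2. The sensor number and the Almgren–Pitts width

We use the following standard properties of perimeter [AFP].

- Perimeter is lower semicontinuous in $L^1$, and the sets of perimeter at most $a$ form an $L^1$-compact family.
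- $\operatorname{Per}(A)\le\mathcal H(\partial A)$, with the boundary taken relative to $M$.
- $\operatorname{Per}(A\cup A')+\operatorname{Per}(A\cap A')\le\operatorname{Per}(A)+\operatorname{Per}(A')$.
- A set of finite perimeter is a limit, in $L^1$ and in perimeter, of sets with smooth relative boundary.

Write $|A|$ for volume.

**Proposition 4.1.** $W_{AP}(M)\le W_I(M)$.

*Proof.* Let $C$ be a barrier with $\mathcal H(C_t)\le a<\infty$ for all $t$. Let $D_t$ be the set of endpoints of evasion paths defined on $[0,t]$. A compact path in $M\setminus C_t$ also avoids the nearby fibers, so an intruder can run along it just before time $t$. Hence $D_t$ is a union of components of $M\setminus C_t$.

The cleared set $G_t=M\setminus D_t$ thus has boundary in $C_t$, and $\operatorname{Per}(G_t)\le a$. Also $|G_0|=0$ and $G_1=M$. Since an intruder may stand still, $G_{t'}\setminus G_t\subset C_{[t,t']}$ for $t<t'$. The set $C$ is closed and its fibers have zero volume, so $|C_{[t,t']}|\to0$ uniformly as $t'-t\to0$.

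For any $\eta>0$ we therefore obtain, up to null sets, a sequence
$$\emptyset=A_0,A_1,\dots,A_q=M,\qquad \operatorname{Per}(A_i)\le a,\qquad |A_i\setminus A_{i-1}|\le\eta. \tag{4.1}$$

The cleared set can shrink abruptly, so this is not yet close to a continuous path. We remove the losses by the submodularity argument of Bienstock and Seymour [BSe] for graph searching; compare [CL].

Among the sequences (4.1) with the given $q$, minimize $\sum\operatorname{Per}(A_i)$. Among the minimizers, minimize $\sum|A_i|$. Replacing $A_i$ by $A_{i-1}\cup A_i$ preserves the volume conditions, so $\operatorname{Per}(A_{i-1}\cup A_i)\ge\operatorname{Per}(A_i)$. By submodularity,
$$\operatorname{Per}(A_{i-1}\cap A_i)\le\operatorname{Per}(A_{i-1}).$$
Replacing $A_{i-1}$ by $A_{i-1}\cap A_i$ also preserves the volume conditions. Minimality forces $A_{i-1}\subset A_i$ up to a null set.

For rational $t\in I$, select the first $A_i$ of volume at least $t|M|$. Let $\eta\to0$ and pass to a diagonal subsequence. The limits $\Omega_t$ are nested, with $|\Omega_t|=t|M|$ and $\operatorname{Per}(\Omega_t)\le a$. They extend to an $L^1$-continuous path with the same perimeter bound. ∎

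**Proposition 4.2.** $W_I(M)\le W_{AP}(M)$.

*Proof.* Fix $a>W_{AP}(M)$ and a small $r$. Cover $M$ by finitely many balls $B(x_l,r/4)$. There is a finite sequence of sets from $\emptyset$ to $M$, with smooth relative boundaries of area less than $a$, in which consecutive sets $\Omega,\Omega'$ differ by as little volume as we wish.

By the coarea formula, for each such pair we can choose radii $\rho_l\in(r/4,r/2)$ so that the spheres $\partial B(x_l,\rho_l)$ meet $(\Omega\triangle\Omega')\cup\partial\Omega\cup\partial\Omega'$ in total area at most $r$. Partition $M$ into the cells
$$Q_l=\Big(B(x_l,\rho_l)\setminus\bigcup_{l'<l}B(x_{l'},\rho_{l'})\Big)\cap M.$$
Change $\Omega$ into $\Omega'$ one cell at a time, beginning with the cells where $\partial\Omega'$ has less area than $\partial\Omega$. Every intermediate set then has boundary of area at most $a+r$.

We obtain sets $\emptyset=H_0,\dots,H_q=M$ with $\mathcal H(\partial H_i)\le a+r$, such that $H_{i-1}\triangle H_i$ lies in a closed set $K_i\subset M$ of diameter at most $r$. Put
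$$C=\bigcup_{i=1}^q\Big[\frac{i-1}q,\frac iq\Big]\times(\partial H_i\cup K_i).$$
An evasion path that is outside $H_{i-1}$ at time $(i-1)/q$ is also outside $H_i$ at that time. It stays outside $H_i$ until time $i/q$. By induction it ends outside $M$, which is impossible. So $C$ is a barrier.

Its fibers satisfy $\mathcal H_r(C_t)\le a+r+2\omega(r/2)^m$. Letting $r\to0$ in (3.3) gives $W_I(M)\le a$. ∎

*Proof of Theorem 1.5.* Combine Propositions 4.1 and 4.2 with Theorem 1.1(i). ∎

**Remark 4.3.** In [dSG, AC, CF] the boundary is guarded by immobile fence sensors. If these are supplied free of charge, the required number of mobile sensors has the same asymptotics. Indeed, the fence lies in a collar of width $O(r)$, so the mobile sensors must still block $M_t$ for some $t=O(r)$. The collar map in the proof of Lemma 3.6 then turns them into a network of radius $(1+o(1))r$ that blocks $M$.
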